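# The exact curvature range for shift Harnack inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altschuler and Chewi proved that the Langevin semigroup satisfies sharp shift Harnack inequalities when $-\beta I\preceq\nabla^2V\preceq\beta I$, and that these inequalities imply $\nabla^2V\preceq\beta I$. They asked whether the upper bound alone suffices. We show that their inequalities hold whenever $-3\beta I\preceq\nabla^2V\preceq\beta I$, and that the factor $3$ is optimal. For every Hessian range $[-\kappa,\beta]$ we find the optimal parameter in their inequalities, and the exact time up to which the parameter $\beta$ remains valid. Without a lower bound, the inequalities can fail for every finite constant, even in dimension one.

## 1. Introduction

Let $V:\mathbb R^d\to\mathbb R$ be smooth. Let $P_t$ be the semigroup of
$$dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dB_t,$$
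with generator $\mathcal L=\Delta-\nabla V\cdot\nabla$. Write $\mathsf R_q$ for the Rényi divergence of order $q$, with $\mathsf R_1=\mathsf{KL}$.

For a probability measure $\mu$ and $c>0$, consider the following inequalities. They are required for all $v\in\mathbb R^d$ and all bounded $f$ with $\inf f>0$. In LGE, $f$ is also smooth with bounded gradient.
$$
\begin{aligned}
&\mathrm{LGE}: && |\mu(\nabla f)|^2\le 2c\,\mu(f)\operatorname{Ent}_\mu(f),\\
&\mathrm{SH}_p\ (p>1): && \mu(f(\cdot+v))^p\le \exp\Big(\frac{pc|v|^2}{2(p-1)}\Big)\mu(f^p),\\
&\mathrm{SH}_{\log}: && \mu(f(\cdot+v))\le\log\mu(e^f)+c|v|^2/2,\\
&\mathrm{SRT}_q\ (q\ge1): && \mathsf R_q(\mu*\delta_v\,\|\,\mu)\le qc|v|^2/2 .
\end{aligned}
$$
A *shift inequality* is any one of these, with a fixed exponent. We say that $V$ satisfies it *at time $t$ with constant $c$* if $\mu=\delta_xP_t$ satisfies it for every $x$.

We use two known equivalences, both of which preserve the constant $c$.

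* $\mathrm{SH}_p\Leftrightarrow\mathrm{SRT}_{p/(p-1)}$ and $\mathrm{SH}_{\log}\Leftrightarrow\mathrm{SRT}_1$ [1, Lemma 5.1].
* LGE holds if and only if $\mathrm{SH}_p$ holds for all $p>1$ ([3], [4, Proposition 1.3.2]; see [1, §5.3]).

Thus the family $(\mathrm{SRT}_q)_{q\ge1}$ implies every shift inequality, and every shift inequality implies some $\mathrm{SRT}_q$.

### Previous results

Wang [3] introduced shift Harnack inequalities and proved them by coupling. For $L>0$ put
$$c_L(t)=\frac{L}{1-e^{-2Lt}}.$$
This is the optimal constant for $V=L|x|^2/2$, and it is strictly increasing in $L$. The main theorem of Altschuler and Chewi [1, Theorem 1.1] gives the following.

* If $-\beta I\preceq\nabla^2V\preceq\beta I$, then all shift inequalities hold at all times with constant $c_\beta(t)$.
* If one shift inequality holds at all times with constant $c_\beta(t)$, then $\nabla^2V\preceq\beta I$.

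For Hessians in $[-\kappa,\beta]$, this gives the constant $c_L(t)$ with $L=\max(\kappa,\beta)$. They ask whether the chain of implications can be closed, for example by proving LGE from $\nabla^2V\preceq\beta I$ alone. They also ask whether $|P_s\nabla f|\le e^{\beta s}|\nabla P_sf|$ holds [1, §5.3]. I know of no later improvement of their theorem and no answer to these questions.

### New results

Fix $\kappa,\beta>0$. Let $\mathcal V(\kappa,\beta)$ be the class of smooth potentials, in all dimensions, with $-\kappa I\preceq\nabla^2V\preceq\beta I$. If $\kappa\le3\beta$, set $L_*=\beta$ and $t_*=\infty$. If $\kappa>3\beta$, set
$$L_*=\frac{(\kappa+\beta)^2}{8(\kappa-\beta)},\qquad t_*=\frac1{2\beta}\log\frac{\kappa+\beta}{\kappa-3\beta}.$$

**Theorem 1 (optimal parameter).** Fix any shift inequality. It holds with constant $c_L(t)$ for all $V\in\mathcal V(\kappa,\beta)$ and all $t>0$ if and only if $L\ge L_*$. In particular, $L=\beta$ is admissible if and only if $\kappa\le3\beta$.

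**Theorem 2 (optimal time range).** Fix any shift inequality. Let $C^*(t)$ be the least constant with which it holds at time $t$ for all $V\in\mathcal V(\kappa,\beta)$.

(a) If $t\le t_*$, then $C^*(t)=c_\beta(t)$.

(b) If $t>t_*$, then $C^*(t)>c_\beta(t)$.

(c) If $t>t_*$, then
$$L_*+\frac{\kappa-\beta}{2(e^{(\kappa-\beta)t}-1)}\ \le\ C^*(t)\ \le\ C(t):=L_*+\Big(\frac{\kappa+\beta}4-L_*\Big)e^{-(\kappa-\beta)(t-t_*)} .$$
Moreover, $C(t)\le(1+e^{-2})\,C^*(t)$.

**Corollary 3 (closing the chain).** If $\nabla^2V\succeq-\kappa I$, the following are equivalent.

1. $\nabla^2V\preceq\beta I$.
2. All shift inequalities hold with constant $c_\beta(t)$ at all times $t\le t_*$.
3. Some shift inequality holds with constant $c_\beta(t)$ along a sequence $t\downarrow0$.

In particular, if $\nabla^2V\succeq-3\beta I$, then each functional inequality in [1, Theorem 1.1] is equivalent to the curvature upper bound.

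The next two results answer the two questions of [1] negatively.

**Theorem 4 (the upper bound alone gives no constant).** For every $\beta>0$ there is a smooth even $V:\mathbb R\to\mathbb R$ with $V''\le\beta$, $xV'(x)\ge0$ and $\int e^{-V}<\infty$, such that
$$\sup_x\mathsf{KL}(\delta_xP_t*\delta_v\,\|\,\delta_xP_t)=\infty\qquad\text{for all }t>0,\ v\ne0 .$$
Hence $V$ satisfies no shift inequality, at any time, with any finite constant.

**Theorem 5 (gradient commutation is rigid).** Suppose $\nabla^2V$ is bounded below. Then $|P_s\nabla f|\le e^{\beta s}|\nabla P_sf|$ holds for all $s>0$ and $f\in C_c^\infty$ if and only if $\nabla^2V$ is a constant matrix $\preceq\beta I$.

The upper bounds refine the coupling of [1, 3]. The main new ingredient is the construction showing that they are sharp. Quadratic potentials cannot show this, since they satisfy the inequalities with constant $c_\beta(t)$ for every $\kappa$. We show instead that high-dimensional potentials in $\mathcal V(\kappa,\beta)$ can simulate a planar linear diffusion with arbitrarily strong extra damping in one coordinate.

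**Notation.** Matrix norms are operator norms. Put
$$m=\frac{\kappa-\beta}2,\qquad \ell=\frac{\kappa+\beta}2=m+\beta .$$
Then $V\in\mathcal V(\kappa,\beta)$ means $\|\nabla^2V+mI\|\le\ell$, and $\kappa>3\beta$ means $m>\beta$. When $\kappa>3\beta$ we have $e^{-2\beta t_*}=(m-\beta)/\ell$, and direct computation gives
$$
\beta<L_*=\frac{\ell^2}{4m}<\frac\ell2<m,\qquad \beta\coth(\beta t_*)=m,\qquad c_\beta(t_*)=\frac\ell2,\qquad c_\beta(2t_*)=L_* .\tag{1}
$$

## 2. Upper bounds

We use Wang's coupling as in [1, §4.1], but centre the Hessian before applying the triangle inequality.

**Lemma 6.** Let $a:[0,t]\to[0,\infty)$ be continuous and piecewise $C^1$, with $a_0=0$ and $a_t=1$. Then
$$C^*(t)\le \mathcal E(a):=\frac12\int_0^t\big(|\dot a_s-ma_s|+\ell a_s\big)^2ds .$$

*Proof.* Let $V\in\mathcal V(\kappa,\beta)$. The process $X_s+a_sv$ starts at $X_0$, ends at $X_t+v$, and has drift $-\nabla V+u_s$, where
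$$u_s(y)=\dot a_sv+\nabla V(y)-\nabla V(y-a_sv)=(\dot a_s-ma_s)v+a_s\int_0^1\big(\nabla^2V(y-ra_sv)+mI\big)v\,dr .$$
Hence $|u_s|\le(|\dot a_s-ma_s|+\ell a_s)|v|$.

By Girsanov's theorem, the law of this process has density $\exp(M_t-\frac12\langle M\rangle_t)$ with respect to the law of $X$. Here $M=2^{-1/2}\int u_s(X_s)\cdot dB_s$, so $\langle M\rangle_t\le\mathcal E(a)|v|^2$. For $q>1$,
$$\mathbb E\,e^{qM_t-\frac q2\langle M\rangle_t}\le e^{\frac{q(q-1)}2\mathcal E(a)|v|^2}\;\mathbb E\,e^{qM_t-\frac{q^2}2\langle M\rangle_t}=e^{\frac{q(q-1)}2\mathcal E(a)|v|^2}.$$
Data processing gives $\mathrm{SRT}_q$ with constant $\mathcal E(a)$. Letting $q\downarrow1$ gives $\mathrm{SRT}_1$. ∎

**Proof of Theorem 2(a).** Take $a_s=\sinh(\beta s)/\sinh(\beta t)$, as in [1]. For $0<s\le t\le t_*$ we have $\dot a_s/a_s=\beta\coth(\beta s)\ge m$. Therefore
$$|\dot a_s-ma_s|+\ell a_s=\dot a_s+\beta a_s=\frac{\beta e^{\beta s}}{\sinh(\beta t)},$$
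and $\mathcal E(a)=c_\beta(t)$. The potential $\beta|x|^2/2$ shows that $C^*(t)\ge c_\beta(t)$. ∎

**The bound $C^*\le C$ in Theorem 2(c).** For $t>t_*$ take
$$a_s=e^{-m(t-t_*)}\frac{\sinh(\beta s)}{\sinh(\beta t_*)}\quad(s\le t_*),\qquad a_s=e^{-m(t-s)}\quad(s\ge t_*).$$
On the second interval $\dot a=ma$. By the previous computation and (1),
$$\mathcal E(a)=\frac\ell2e^{-2m(t-t_*)}+\frac{\ell^2}{4m}\big(1-e^{-2m(t-t_*)}\big)=C(t).\qquad∎$$

## 3. Damping without curvature

**Proposition 7.** Let $t,\lambda>0$. Let $(H_s)_{s\in\mathbb R}$ be a smooth family of symmetric $2\times2$ matrices, with bounded first and second derivatives and $-\kappa I\preceq H_s\preceq\beta I$. Put $A_s=H_s+\lambda e_2e_2^{\mathsf T}$. Let $\Sigma$ be the covariance of $\xi_t$, where
$$d\xi_s=-A_s\xi_s\,ds+\sqrt2\,dW_s,\qquad\xi_0=0.\tag{2}$$
Then $C^*(t)\ge(\Sigma^{-1})_{11}$.

There is no upper restriction on $\lambda$. In the construction, the damping comes from the Itô correction and not from the potential.

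*Proof.* Let $n$ be large and even, and put $\rho=\log n$. We write $\tilde O(n^{-a})$ for a quantity bounded uniformly by $n^{-a}$ times a fixed power of $\log n$. Constants may depend on $t,\lambda,H$.

**Step 1: a collective coordinate.** Put $k=\sqrt\lambda$. For $z\in\mathbb R^n$ define
$$Y(z)=\frac{\sqrt2}{k\sqrt n}\sum_{j=1}^n\sin(kz_j),\qquad G(z)=|\nabla Y(z)|^2=1+\frac1n\sum_{j=1}^n\cos(2kz_j)\in[0,2].$$
Both functions have diagonal Hessians, and
$$\Delta Y=-\lambda Y,\qquad\Delta G=-4\lambda(G-1),\qquad\|\nabla^2Y\|+|\nabla G|+\|\nabla^2G\|=O(n^{-1/2}).\tag{3}$$

**Step 2: the potential.** Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $\xi\in\mathbb R^2$ set
$$\eta(\xi)=\chi\Big(\frac{\log(1+|\xi|^2)}{\log(1+\rho^2)}\Big),\qquad Q(s,\xi)=\tfrac12\eta(\xi)\langle\xi,H_s\xi\rangle .$$
Then $\eta=1$ for $|\xi|\le\rho$ and $\eta=0$ for $|\xi|\ge1+\rho^2$. Also $|\xi||\nabla\eta|+|\xi|^2\|\nabla^2\eta\|=O(1/\log\rho)$. Consequently, uniformly in $(s,\xi)$,
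$$\nabla_\xi^2Q=\eta H_s+o(1).\tag{4}$$
Moreover, $Q$ and its derivatives of order at most two in $(s,\xi)$ are $O(\rho^4)$.

On $\mathbb R\times\mathbb R^n\times\mathbb R$, with coordinates $(y,z,\tau)$, define
$$\Pi(y,z,\tau)=(y,Y(z)),\qquad \omega(z)=\chi\big(\rho\,(G(z)-1)\big),\qquad U=\omega\cdot Q(\tau/n,\Pi).$$
The product and chain rules give
$$\nabla^2U=\omega\,(D\Pi)^{\mathsf T}(\nabla_\xi^2Q)\,D\Pi+\tilde O(n^{-1/2}).$$
Indeed, each of the remaining terms contains $\nabla\omega$, $\nabla^2\omega$, $\nabla^2Y$, or a factor $1/n$ from differentiating in $\tau$. By (3), each of these is $\tilde O(n^{-1/2})$.

We have $D\Pi(D\Pi)^{\mathsf T}=\operatorname{diag}(1,G)$, and $G\le1+2/\rho$ on the support of $\omega$. Since $0\le\omega\eta\le1$, (4) gives
$$-(\kappa+o(1))I\preceq\nabla^2U\preceq(\beta+o(1))I$$
uniformly on $\mathbb R^{n+2}$. We can therefore choose $\theta_n\in(0,1]$ with $\theta_n\to1$ such that
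$$V_n:=-n\tau+\theta_nU\in\mathcal V(\kappa,\beta).$$

**Step 3: the dynamics.** Let $X=(y,z,\tau)$ be the diffusion with potential $V_n$, driven by $(B^y,B^z,B^\tau)$. Start it at $y=\tau=0$ and $z_j=(-1)^j\pi/(4k)$. At this point $Y=0$ and $G=1$. Write $\zeta_s=\Pi(X_s)$ and $G_s=G(z_s)$, and let
$$\sigma=t\wedge\inf\{s:\ |\zeta_s|\ge\rho\ \text{ or }\ |G_s-1|\ge1/\rho\}.$$
Up to time $\sigma$ both cutoffs equal $1$ and have zero gradient. Hence
$$
\begin{aligned}
dy_s&=-\theta_n(H_{\tau_s/n}\zeta_s)_1\,ds+\sqrt2\,dB^y_s,\\
dz_s&=-\theta_n(H_{\tau_s/n}\zeta_s)_2\,\nabla Y(z_s)\,ds+\sqrt2\,dB^z_s,\\
d\tau_s&=\big(n+\tilde O(n^{-1})\big)\,ds+\sqrt2\,dB_s^\tau .
\end{aligned}
$$
In particular, $\sup_{s\le\sigma}|\tau_s/n-s|\to0$ in probability.

The drift of $z$ has norm $O(\rho)$. By Itô's formula and (3),
$$dG_s=\big(-4\lambda(G_s-1)+\tilde O(n^{-1/2})\big)ds+\sqrt2\,\nabla G\cdot dB^z_s .$$
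The martingale part has quadratic variation $O(1/n)$. The inequalities of Doob and Grönwall give
$$\mathbb E\sup_{s\le\sigma}|G_s-1|^2=\tilde O(n^{-1}).\tag{5}$$

Let $\nu_s=\nabla Y(z_s)/|\nabla Y(z_s)|$ up to time $\sigma$, and let $\nu_s$ be a fixed unit vector afterwards. By Lévy's theorem, $W=(B^y,\int\nu\cdot dB^z)$ is a planar Brownian motion. Since $\Delta Y=-\lambda Y$, Itô's formula gives, up to time $\sigma$,
$$d\zeta_s=-A^n_s\zeta_s\,ds+\sqrt2\operatorname{diag}(1,\sqrt{G_s})\,dW_s,\qquad A^n_s=\theta_n\operatorname{diag}(1,G_s)H_{\tau_s/n}+\lambda e_2e_2^{\mathsf T}.$$

Let $\xi$ solve (2) with this $W$. For $s\le\sigma$,
$$\zeta_s-\xi_s=-\int_0^sA^n_r(\zeta_r-\xi_r)\,dr-\int_0^s(A_r^n-A_r)\xi_r\,dr+\sqrt2\,e_2\int_0^s(\sqrt{G_r}-1)\,dW^{(2)}_r .$$
The matrices $A^n_r$ are uniformly bounded, and $\sup_{r\le\sigma}\|A^n_r-A_r\|\to0$ in probability. The law of $\sup_{r\le t}|\xi_r|$ does not depend on $n$. By (5) and Doob's inequality, the last term tends to zero uniformly on $[0,\sigma]$, in probability. Grönwall's inequality now gives
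$$\sup_{s\le\sigma}|\zeta_s-\xi_s|\to0\quad\text{in probability}.$$
Together with (5) and $\rho=\log n$, this shows that $\mathbb P(\sigma<t)\to0$. Thus $\Pi(X_t)$ converges in law to $\gamma=\mathcal N(0,\Sigma)$.

**Step 4: conclusion.** Let $\mu_n$ be the law of $X_t$, and let $e$ be the unit vector in the $y$ direction. Then $\Pi(\cdot+e)=\Pi+e_1$. Rényi divergences decrease under pushforward and are jointly lower semicontinuous under weak convergence [2]. So for every $q\ge1$,
$$\liminf_{n\to\infty}\mathsf R_q(\mu_n*\delta_e\,\|\,\mu_n)\ge\mathsf R_q(\gamma*\delta_{e_1}\,\|\,\gamma)=\frac q2(\Sigma^{-1})_{11}.$$
The chosen shift inequality implies some $\mathrm{SRT}_q$ with the same constant, and the claim follows. ∎

*Remark.* The same bound holds within the subclass of potentials with $\int e^{-V}<\infty$. Since $V_n$ is linear plus bounded, $(1-\delta)V_n+\delta\beta|x|^2/2$ lies in that subclass for $0<\delta<1$. Its time-$t$ law converges to $\mu_n$ as $\delta\downarrow0$.

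## 4. Sharpness

In §§4.1–4.3 we assume $\kappa>3\beta$. We use the matrices
$$H(\vartheta)=-mI+\ell\begin{pmatrix}\cos\vartheta&\sin\vartheta\\ \sin\vartheta&-\cos\vartheta\end{pmatrix},$$
whose eigenvalues are $\beta$ and $-\kappa$.

### 4.1. The lower bound in Theorem 2(c)

By (1), we can choose $\vartheta$ with $\cos\vartheta=\ell/(2m)$. Apply Proposition 7 with $H_s=H(\vartheta)$ and $\lambda=2m$. Then
$$A=\begin{pmatrix}\ell\cos\vartheta-m&\ell\sin\vartheta\\ \ell\sin\vartheta&m-\ell\cos\vartheta\end{pmatrix},\qquad A^2=(\ell^2-2m\ell\cos\vartheta+m^2)I=m^2I .$$
We have $\Sigma=2\int_0^te^{-2sA}ds$. On an eigenvector of $A$ with eigenvalue $\alpha=\pm m$, the matrix $\Sigma^{-1}$ therefore acts by
$$\frac{\alpha}{1-e^{-2\alpha t}}=\frac\alpha2+\frac m2\coth(mt).$$
Hence $\Sigma^{-1}=\frac12A+\frac m2\coth(mt)I$, and
$$C^*(t)\ge\frac{\ell^2}{4m}-\frac m2+\frac m2\coth(mt)=L_*+\frac m{e^{2mt}-1}.\qquad∎$$

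### 4.2. Proof of Theorem 2(b)

Fix $t>t_*$. Put $h_s=(1-e^{-2\beta s})/\beta$, so that $h_t=1/c_\beta(t)$ and $\dot h=2-2\beta h$. By (1), $\ell h_t>2$. We can thus fix $\lambda$ so large that
$$\int_0^te^{2(\lambda-m)(s-t)}(\ell h_s-2)\,ds>0.\tag{6}$$

For $\varepsilon>0$, define $g_s=(u_s,w_s)$ on $[0,t]$ by
$$w_s=\varepsilon e^{(\lambda-m)(s-t)},\qquad\dot u=-mu+\ell\sqrt{u^2+w^2},\qquad u_0=1 .$$
Since $\dot u\ge\beta u$, we have $u\ge1$. Let $\vartheta_s=\arctan(w_s/u_s)$, extended to a smooth compactly supported function on $\mathbb R$. Apply Proposition 7 with $H_s=H(\vartheta_s)$.

On $[0,t]$ we have $H_sg_s=-mg_s+\ell|g_s|e_1$, so $\dot g_s=A_sg_s$. As $A_s$ is symmetric, $d\langle g_s,\xi_s\rangle=\sqrt2\,g_s\cdot dW_s$. Hence $\langle g_t,\Sigma g_t\rangle=2\int_0^t|g_s|^2ds$. By Cauchy–Schwarz,
$$C^*(t)\ge(\Sigma^{-1})_{11}\ge\frac{u_t^2}{2\int_0^t|g_s|^2ds}.$$

It suffices to show that $F_t>0$, where $F_s=h_su_s^2-2\int_0^s|g_r|^2dr$. We have $F_0=0$. Using $\dot u-\beta u=\ell(|g|-u)$,
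$$\dot F=2hu(\dot u-\beta u)-2w^2=w^2\Big(\ell h\,\frac{2u}{|g|+u}-2\Big).$$
As $\varepsilon\to0$, the ratio $2u/(|g|+u)$ tends to $1$ uniformly, because $u\ge1$. Thus $F_t/\varepsilon^2$ converges to the integral in (6). So $F_t>0$ for small $\varepsilon$. ∎

### 4.3. The factor $1+e^{-2}$ in Theorem 2(c)

By (1), $mt_*=\beta t_*\coth(\beta t_*)\ge1$. Also $\ell/2-L_*=L_*(m-\beta)/\ell\le L_*$. So for $t\ge2t_*$,
$$C(t)\le C(2t_*)\le(1+e^{-2})L_*\le(1+e^{-2})C^*(t).$$

For $t_*\le t\le2t_*$, put $D=C-c_\beta$. From $\dot C=-2mC+\ell^2/2$ and $\dot c_\beta=2\beta c_\beta-2c_\beta^2$ we get
$$\dot D=-2mD+2(\ell/2-c_\beta)^2,\qquad D(t_*)=0 .$$
The source term is nonnegative and increasing, so $D$ is increasing. Therefore $D(t)\le D(2t_*)=C(2t_*)-L_*\le e^{-2}L_*$. It follows that
$$C(t)\le c_\beta(t)+e^{-2}L_*\le(1+e^{-2})C^*(t).$$
This completes the proof of Theorem 2. ∎

### 4.4. Proof of Theorem 1

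If $\kappa\le3\beta$, the claim follows from Theorem 2(a). Let $\kappa>3\beta$. If $C^*(t)\le c_L(t)$ for all $t$, then letting $t\to\infty$ in Theorem 2(c) gives $L\ge L_*$.

Conversely, $C^*=c_\beta\le c_{L_*}$ on $(0,t_*]$. For $t\ge t_*$ we have $L_*<C\le\ell/2<m$, so
$$\dot C=-2m(C-L_*)\le-2C(C-L_*).$$
Equivalently, $(1/C)'\ge2-2L_*/C$. The function $1/c_{L_*}$ satisfies this linear relation with equality, and $C(t_*)=c_\beta(t_*)\le c_{L_*}(t_*)$. Hence $C^*\le C\le c_{L_*}$ on $[t_*,\infty)$. ∎

### 4.5. Proof of Corollary 3

The lower Hessian bound rules out explosion. Theorem 2(a) gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. The implication $3\Rightarrow1$ is essentially due to [1]; here is a short proof.

Let $f\in C_c^\infty$, let $e$ be a unit vector, and take $v=\varepsilon re$ with $r\in\mathbb R$. Apply $\mathrm{SH}_p$ or $\mathrm{SH}_{\log}$ to $1+\varepsilon(f-\mu f)$. Expanding to order $\varepsilon^2$ and optimizing over $r$ gives
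$$\mu(\partial_ef)^2\le c\operatorname{Var}_\mu f.$$

Now take $\mu=\delta_xP_t$, with $f(y)=\langle e,y-x\rangle$ near $x$. At the point $x$,
$$\mathcal Lf=-\partial_eV,\qquad\mathcal L(f^2)=2,\qquad\mathcal L^2(f^2)=2(\partial_eV)^2-4\partial_{ee}V.$$
Hence $\operatorname{Var}_\mu f=2t-2t^2\partial_{ee}V(x)+O(t^3)$ and $\mu(\partial_ef)=1+O(t^2)$. Since $1/c_\beta(t)=2t-2\beta t^2+O(t^3)$, letting $t\downarrow0$ along the given sequence yields $\partial_{ee}V(x)\le\beta$. ∎

## 5. Proof of Theorem 4

The condition $V''\le\beta$ lets the drift $b=-V'$ increase arbitrarily fast. A large upward jump of the drift acts almost like an absorbing boundary.

**Construction.** Let $b_0$ be smooth, odd and nonincreasing, with $b_0'\ge-\beta$ and $b_0=1$ on $(-\infty,-2/\beta]$. For $n\ge2$ choose a smooth $\phi_n\ge0$, supported in some interval $[0,M_n]$, with
$$\phi_n=n-1\ \text{ on }[1/n,n],\qquad\phi_n'\ge-\beta.$$
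Choose $x_n\to-\infty$ so that the intervals $x_n+[-1,M_n]$ are disjoint and lie in $(-\infty,-2/\beta]$. Put $b=b_0+\sum_n\phi_n(\cdot-x_n)$ on $(-\infty,0]$, and extend $b$ to an odd function.

Then $V(x)=-\int_0^xb$ is smooth and even. It satisfies $V''\le\beta$, $xV'(x)\ge0$ and $V(x)\ge|x|-2/\beta$. In particular, the diffusion does not explode and $e^{-V}$ is integrable.

**Unbounded divergence.** Fix $t>0$ and, by symmetry, $v>0$. Let $S$ be the supremum in the theorem. For $s\ge t$, the measure $\delta_xP_s$ is a mixture of the measures $\delta_yP_t$. Joint convexity of $\mathsf{KL}$ gives
$$\mathsf{KL}(\delta_xP_s*\delta_v\,\|\,\delta_xP_s)\le S\qquad(s\ge t).\tag{7}$$

Put $r=\min(v,1)/3$ and $J=[-2r,-r]$. Then $J\subset(-1,0)$ and $J+v\subset(0,\infty)$. Start $X$ at $x_n-\frac12$. The drift equals $1$ on $x_n+[-1,0]$. Considering only paths that stay in this interval, we obtain
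$$\mathbb P(X_s\in x_n+J)\ge\delta\qquad(t\le s\le2t)$$
for some $\delta>0$ independent of $n$.

Fix a nonnegative $\psi\in C_c^\infty(0,\infty)$ with $\psi\ge1$ on $J+v$. For large $n$, we have $b=n$ on $x_n+\operatorname{supp}\psi$. Itô's formula for an antiderivative of $\psi(\cdot-x_n)$ gives
$$n\int_0^{2t}\mathbb E\,\psi(X_s-x_n)\,ds\le\|\psi\|_{L^1}+2t\|\psi'\|_\infty .$$
Put $E_n=x_n+J+v$. It follows that, at some time $s_n\in[t,2t]$, the law $\mu_n$ of $X_{s_n}$ satisfies $\mu_n(E_n)\le K/n$, with $K$ independent of $n$. On the other hand, $(\mu_n*\delta_v)(E_n)\ge\delta$.

Apply the Donsker–Varadhan inequality to $(\log n)\mathbf 1_{E_n}$ and use (7):
$$S\ge\mathsf{KL}(\mu_n*\delta_v\,\|\,\mu_n)\ge\delta\log n-\log(1+K)\longrightarrow\infty .$$
Since $\mathsf R_q\ge\mathsf{KL}$ for $q\ge1$, every shift inequality fails. ∎

## 6. Proof of Theorem 5

Suppose first that $\nabla^2V=H$ is constant. Then $P_s\nabla f=e^{sH}\nabla P_sf$, and $\nabla P_sf(x)$ can be any vector. So the inequality holds exactly when $H\preceq\beta I$. It remains to show that the inequality forces $\nabla^3V=0$.

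Write $H=\nabla^2V\succeq-\kappa I$. For $f\in C_c^\infty$,
$$P_sf=f+s\mathcal Lf+\frac{s^2}2\mathcal L^2f+\frac12\int_0^s(s-r)^2P_r\mathcal L^3f\,dr.\tag{8}$$
Synchronous coupling gives $\operatorname{Lip}(P_rg)\le e^{\kappa r}\operatorname{Lip}(g)$. So the remainder in (8) and its gradient are $O(s^3)$.

Fix a point $x$ and a symmetric matrix $T$. We choose $f\in C_c^\infty$ with
$$\nabla^2f(x)=T,\qquad\nabla f(x)=\nabla\mathcal Lf(x)=\nabla\mathcal L^2f(x)=0 .$$
To do so, take, for small $y$,
$$f(x+y)=\tfrac12\langle y,Ty\rangle+\langle a,y\rangle|y|^2+\langle a',y\rangle|y|^4.$$
The vector $\nabla\mathcal Lf(x)$ is a nonzero multiple of $a$ plus terms independent of $a$ and $a'$. The vector $\nabla\mathcal L^2f(x)$ is a nonzero multiple of $a'$ plus terms independent of $a'$. So we can solve first for $a$ and then for $a'$.

By (8), $\nabla P_sf(x)=O(s^3)$. The assumed inequality then gives $P_s\nabla f(x)=O(s^3)$. Applying (8) to the components of $\nabla f$ shows that $\mathcal L\nabla f(x)=\mathcal L^2\nabla f(x)=0$.

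Using the identity $\mathcal L\nabla f=\nabla\mathcal Lf+H\nabla f$ twice, we also have
$$\mathcal L^2\nabla f=\nabla\mathcal L^2f+H\nabla\mathcal Lf+H\mathcal L\nabla f+(\mathcal LH)\nabla f+2\sum_k(\partial_kH)\,\partial_k\nabla f .$$
At $x$, the left side and the first four terms on the right vanish. Hence $\sum_{j,k}\partial_{ijk}V(x)\,T_{jk}=0$ for every $i$. Since $x$ and $T$ are arbitrary, $\nabla^3V=0$. ∎

## 7. What remains open

The optimality in Theorems 1 and 2 is among dimension-free statements. In a fixed dimension the critical ratio $\kappa/\beta$ may exceed $3$. For a fixed finite time $t>t_*$, we determine $C^*(t)$ only up to the factor $1+e^{-2}<1.14$. We also do not decide whether, for an individual potential outside the range of Corollary 3, $\mathrm{SH}_{\log}$ implies LGE with the same constant.
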